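\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\IND}{\mathbf{1}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\title{Low temperature determinism for confined particles\\ with Riesz pair repulsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider $N$ particles in $\R^d$, $d\geq2$, held by an external field and repelling each other through a Riesz kernel $|x|^{-s}$, $0<s<d$. We study their microscopic limits when the temperature vanishes at the scale of the interparticle distance. This regime contains the minimizers of the energy and the random matrix scaling $\beta_N=N^2$. We prove that every limit is deterministic: the particles outside a convex cone, of any aperture less than $\pi$, determine exactly the particles inside. When $d-s$ is not an even integer, almost every half-space determines the whole configuration. At positive microscopic temperature the property fails even for the complement of a ball, so the condition on the cooling scheme is sharp. For the Coulomb gas in dimension $d\geq3$, we also show that the point-to-set correlation length diverges at low temperature, with an explicit rate. The proofs rest on a unique continuation principle for infinite equilibria of point charges. They use no knowledge of the ground states, and they apply to the three-dimensional Coulomb gas, whose crystallization remains open.
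\end{abstract}

\section{Introduction.}

Fix $d\geq2$ and $0<\alpha<d$. Put $s:=d-\alpha$ and $g(x):=|x|^{-s}$, so that $\alpha=2$ is the Coulomb case. The Riesz gas in an external field $V\colon\R^d\to\R$ is the system of $N$ particles with energy
\begin{equation}\label{eq:H}
H_N(x_1,\ldots,x_N):=\frac1N\sum_{i=1}^NV(x_i)+\frac1{N^2}\sum_{i<j}g(x_i-x_j)
\end{equation}
and with law
\[
dP_N:=Z_N^{-1}e^{-\beta_NH_N}\,dx_1\cdots dx_N .
\]
We allow $\beta_N=\infty$. In that case $P_N$ is the Dirac mass at a minimizer of $H_N$, that is, at a weighted Fekete configuration.

Chafa\"i, Gozlan and Zitt \cite{CGZ} described this system at the global scale. When $\beta_N\gg N\log N$, its empirical measure converges to the unique minimizer $\mu_\star$ of
\[
I(\mu):=\int V\,d\mu+\frac12\iint g(x-y)\,d\mu(x)\,d\mu(y)
\]
over probability measures. We work under the following assumptions.
\begin{itemize}
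\item[(H1)] $V$ is continuous, tends to $+\infty$ at infinity, and $\int e^{-V}dx<\infty$.
\item[(H2)] The equilibrium measure $\mu_\star$ has a bounded density $\rho_\star$.
\item[(H3)] $\Omega$ is an open ball. On a neighborhood of its closure, $V$ is smooth and $\rho_\star$ is bounded below by a positive constant.
\end{itemize}
They hold for the Coulomb gas with $V(x)=|x|^2$ and any ball $\Omega$ strictly inside the support of $\mu_\star$ \cite[Corollary 1.3]{CGZ}. For any $\alpha$, they hold for the field of \cite[Corollary 1.4]{CGZ} that produces a prescribed smooth compactly supported density, with $\Omega$ strictly inside the set where this density is positive.

The global limit does not depend on the cooling scheme $(\beta_N)_N$, and it does not distinguish a liquid from a solid. To see the difference one has to look at the scale $N^{-1/d}$. Let $\xi$ be uniform on $\Omega$ and independent of the particles, and set
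\begin{equation}\label{eq:XN}
X_N:=\{N^{1/d}(x_i-\xi):1\leq i\leq N\},\qquad b_N:=\beta_NN^{s/d-2}.
\end{equation}
The number $b_N$ is the inverse temperature at this scale. The choice $\beta_N=N^2$ gives $b_N=N^{s/d}\to\infty$. Following Wigner, one expects the gas to be a solid when $b_N\to\infty$. Our aim is to prove a property that separates solids from liquids, in every dimension and for every exponent, without knowing which solid is formed.

A \emph{configuration} is a locally finite subset of $\R^d$. We identify it with its counting measure and use the vague topology. We write $B(a,r)$ for open balls, $B_r:=B(0,r)$, and $|K|$ for the volume of $K$. The letters $c$ and $C$ denote positive constants that may change from line to line.

\subsection{Determinism of the microscopic limits.}

A Borel set $A\subset\R^d$ \emph{determines} a point process $X$ if $X$ is almost surely equal to a measurable function of $X\cap A$. By a \emph{cone} we mean a set
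\[
\Gamma=\{x\in\R^d:(x-a)\cdot e\geq\kappa|x-a|\},\qquad a\in\R^d,\quad|e|=1,\quad0<\kappa<1.
\]
Every bounded set and every orthant lies in a cone. For small $\kappa$, a cone fills almost half of the space.

\begin{theorem}[Determinism]\label{th:main}
Assume \textup{(H1)--(H3)} and $b_N\to b\in(0,\infty]$. Then $(X_N)_N$ is tight, and every limit point $X$ has the following properties.
\begin{itemize}
\item[\textup{(1)}] $X$ is a stationary simple point process with finite intensity, and it is almost surely nonempty.
\item[\textup{(2)}] If $b=\infty$, then the complement of any cone determines $X$.
\item[\textup{(3)}] If $b=\infty$ and $\alpha$ is not an even integer, then for almost every unit vector $e$, each half-space $\{x:x\cdot e<a\}$ determines $X$.
\item[\textup{(4)}] If $b<\infty$, then there is a ball whose complement does not determine $X$.
\end{itemize}
\end{theorem}

Thus $\beta_N\asymp N^{2-s/d}$ is the exact threshold for determinism. Beyond it, the position of every particle can be recovered from particles that are arbitrarily far away, and the tail $\sigma$-field of $X$ is the full $\sigma$-field up to null sets. Item (2) covers the Coulomb gas in $\R^3$. Item (3) covers, for instance, electrons confined to a plane ($d=2$, $s=1$).

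\subsection{Link with crystallization and with rigidity.}

For $d-2\leq s<d$, the microscopic limits minimize a renormalized energy when $b=\infty$, and a free energy when $b<\infty$; see \cite{RS,PS17,LS}. The minimal energy is that of a lattice in dimensions $8$ and $24$ \cite{CKMRV,PS20}. Proofs of the optimality of the triangular lattice in the plane were announced in 2026 \cite{OAI,MS}. In dimension three, the body-centered cubic lattice is optimal among Bravais lattices for the Coulomb energy \cite{MN}, and the problem among all configurations is open. The results that hold in all dimensions give the separation of the points and the equidistribution of charge and energy \cite{PS17,PRN,AS}. These properties do not tell a solid from a liquid. We refer to \cite{Lew} for a survey.

Ghosh and Peres \cite{GP} call a point process rigid when the exterior of a bounded set determines the number of points inside. It is \emph{maximally rigid} when the exterior determines the positions as well. Ghosh and Lebowitz \cite{GL} proved maximal rigidity for stealthy processes, whose spectral measure vanishes on an open set. Lachi\`eze-Rey \cite{LR} extended their theorem from bounded sets to cones. These two works are the closest to item (2), and our statement in terms of cones is modeled on \cite{LR}. Their spectral hypothesis is not known for Riesz gases, and we neither assume it nor prove it. To our knowledge, even maximal rigidity was not known for the ground states of the three-dimensional Coulomb gas.

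At positive temperature, Thoma \cite{Tho} and Dereudre and Vasseur \cite{DV} showed that certain Coulomb and Riesz gases are not even number rigid. Item (4) is a weaker conclusion than theirs. It is included because it settles the threshold for all exponents.

\subsection{Unique continuation and correlation length.}

Our second result involves no probability. Call a configuration $X$ \emph{admissible} if $\sup_{r\geq1}r^{-d}X(B_r)<\infty$ and if there is $\theta>0$ such that, for every bounded open set $U$,
\begin{equation}\label{eq:thick}
\liminf_{r\to\infty}r^{-d}\,\bigl|\{x\in rU:\dist(x,X)\leq1\}\bigr|\geq\theta|U|.
\end{equation}
Arbitrarily large holes and arbitrarily close pairs are allowed.

The force exerted by infinitely many charges needs a renormalization. Let $m:=\lceil\alpha\rceil$. For $|y|>1$, let $T(\cdot,y)$ be the Taylor polynomial of degree $m-1$ at the origin of $x\mapsto\nabla g(x-y)$. For $|y|\leq1$, let $T(\cdot,y):=0$. Define
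\begin{equation}\label{eq:F}
F_X(x):=\sum_{y\in X}\bigl(\IND_{y\neq x}\nabla g(x-y)-T(x,y)\bigr).
\end{equation}
The general term is $O(|y|^{-s-1-m})=O(|y|^{-d-1})$, so the series converges for admissible $X$. We say that $X$ is an \emph{equilibrium} if it is admissible and if $F_X$ coincides on $X$ with a polynomial vector field of degree less than $m$. This polynomial accounts for the external field and for the charges at infinity. Moving the origin changes $F_X$ by such a polynomial, so the notion is invariant under isometries.

\begin{theorem}[Unique continuation]\label{th:uc}
Let $X$ and $X'$ be two equilibria.
\begin{itemize}
\item[\textup{(1)}] If they coincide outside a cone, then $X=X'$.
\item[\textup{(2)}] Suppose that $\alpha$ is not an even integer and that they coincide on an open half-space. Then each hyperplane parallel to its boundary contains either no point or infinitely many points of the symmetric difference $X\triangle X'$.
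\end{itemize}
\end{theorem}

In case (2), the two equilibria can only differ by infinite layers, as two stackings of a crystal do. The special role of even $\alpha$ reflects a classical fact, which goes back to M.~Riesz \cite{Rie}: a Riesz potential of fractional order is determined, together with its source, by its values on an open set. Here the field is only known on a discrete set, and it is the presence of infinitely many particles that replaces the open set.

The last result is quantitative and holds at finite $N$ and at positive temperature. Freeze the particles outside a ball and resample the particles inside. The radius beyond which the center of the ball forgets its previous state is known as the point-to-set correlation length \cite{BB,MSe}.

\begin{theorem}[Correlation length of Coulomb gases]\label{th:length}
Assume \textup{(H1)--(H3)}, $d\geq3$, $\alpha=2$ and $\beta_N<\infty$. Put
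\[
\Lambda:=\min(b_N,N),\qquad R:=\Bigl(\frac{\log\Lambda}{(\log\log\Lambda)^2}\Bigr)^{1/d}.
\]
Let $X_N'$ be a conditionally independent copy of $X_N$ given $\xi$ and $X_N\setminus B_R$. There is a constant $C$, depending only on $d$, $V$ and $\Omega$, such that the following holds when $\Lambda\geq C$. With probability at least $1-C(\log\log\Lambda)^{-1/2}$, every point of each of the sets $X_N\cap B_R$ and $X_N'\cap B_R$ lies within distance $1/\log\Lambda$ of the other set.
\end{theorem}

Letting $N\to\infty$ at a fixed large value $b$ of $b_N$, we see that the point-to-set length of the one-component plasma is at least $(\log b)^{1/d}(\log\log b)^{-2/d}$. So in no dimension $d\geq3$ can the plasma remain a liquid with bounded point-to-set length down to zero temperature.

\subsection{Outline of the article.}

Section~\ref{ss:comments} discusses the scope of these results. Section~\ref{s:main} deduces Theorem~\ref{th:main} from Theorem~\ref{th:uc}. Section~\ref{s:tools} collects the facts on polynomials and holomorphic functions that we need. Section~\ref{s:uc} proves Theorems~\ref{th:uc} and~\ref{th:length}.

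\subsection{Comments, possible extensions and related topics.}\label{ss:comments}

\subsubsection{Crystallization.}
Our results fall short of the crystallization conjecture. We prove neither periodicity nor the existence of Bragg peaks, and we do not prove a phase transition at a finite value of $b$. Theorem~\ref{th:uc} uses only the balance of forces, so it applies to metastable states as well as to ground states. It cannot distinguish a crystal from a glass.

\subsubsection{Entropy.}
The reconstruction in Theorem~\ref{th:main} uses the exact positions of infinitely many particles. It does not imply that the ground states have zero entropy when positions are recorded with a finite precision.

\subsubsection{Half-spaces in the Coulomb case.}
We do not know whether item (3) of Theorem~\ref{th:main} holds for even $\alpha$. The proof uses $\Delta^jg\neq0$ away from the origin for every $j$, and this fails exactly for these exponents.

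\subsubsection{Simulation.}
The authors of \cite{CGZ} ask how to simulate $P_N$. Theorem~\ref{th:length} limits what block methods can do in the Coulomb case. At $\beta_N=N^2$, an exact resampling of a ball containing about $\log N/(\log\log N)^2$ particles typically returns almost the same configuration. We do not expect this logarithmic size to be optimal.

\section{Proof of determinism---Theorem~\ref{th:main}.}\label{s:main}

We first bound the energy, then pass to the limit in an integration by parts formula. This shows that the limits with $b=\infty$ are equilibria.

Put $y_i:=N^{1/d}x_i$, $Y_N:=\sum_i\delta_{y_i}$ and $\rho_N(y):=\rho_\star(N^{-1/d}y)$. Then $\beta_NH_N=b_N\cH_N$, where
\[
\cH_N:=\sum_{i<j}g(y_i-y_j)+\sum_iV_N(y_i),\qquad V_N(y):=N^{\alpha/d}V(N^{-1/d}y).
\]
The configuration $X_N$ is $Y_N$ seen from the point $N^{1/d}\xi$, which is uniform on a ball of volume $N|\Omega|$. In this section $b_N$ is bounded below by a fixed $b_0>0$ and $N$ is large. Constants may depend on $b_0$, but not otherwise on $b_N$.

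\subsection{An energy estimate.}

We use the decomposition into balls of Fefferman and de la Llave \cite{FL}. By rotation invariance and scaling, there is $c_s>0$ such that
\[
g(x-y)=c_s\int_0^\infty\!\!\int_{\R^d}\IND_{B(a,r)}(x)\IND_{B(a,r)}(y)\,da\,\frac{dr}{r^{s+d+1}}.
\]
Write $g=u+w$, where $u$ collects the radii $r>1$ and $w$ the radii $r\leq1$. Then $u(0)<\infty$. The function $w$ is nonnegative and integrable, it is bounded below on $B_1$ by a positive constant, and it tends to infinity at the origin. Set
\[
D_N:=c_s\int_1^\infty\!\!\int_{\R^d}\bigl((Y_N-\rho_N)(B(a,r))\bigr)^2da\,\frac{dr}{r^{s+d+1}},
\qquad W_N:=\sum_{i\neq j}w(y_i-y_j).
\]

\begin{lemma}[Energy estimate]\label{le:energy}
We have $\E[D_N+W_N]\leq CN$.
\end{lemma}

\begin{proof}
We follow the usual splitting argument; see \cite{RS,PS17}. Let $\zeta:=g*\mu_\star+V-C_\star$, where $C_\star$ is chosen so that $\int\zeta\,d\mu_\star=0$. By \cite[Theorem 1.2]{CGZ}, $\mu_\star$ has compact support and $\zeta\geq0$ quasi-everywhere. By (H2), $\zeta$ is continuous, so $\zeta\geq0$ everywhere. By (H1), $\int e^{-\zeta}dx<\infty$. Expanding the square gives
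\[
\cH_N=N^{1+\alpha/d}I(\mu_\star)+N^{\alpha/d}\sum_i\zeta(x_i)+\frac12\iint_{x\neq y}g(x-y)\,d(Y_N-\rho_N)(x)\,d(Y_N-\rho_N)(y).
\]
In the double integral, $u$ contributes $D_N-Nu(0)$, and $w$ contributes at least $W_N-2N\|\rho_\star\|_\infty\|w\|_1$. Hence, with $S:=(D_N+W_N)/2$,
\begin{equation}\label{eq:split}
\cH_N\geq N^{1+\alpha/d}I(\mu_\star)+N^{\alpha/d}\sum_i\zeta(x_i)+S-CN.
\end{equation}
The mean of $H_N$ under $\mu_\star^{\otimes N}$ is at most $I(\mu_\star)$. If $\beta_N=\infty$, this and \eqref{eq:split} give $S\leq CN$. If $\beta_N<\infty$, Jensen's inequality gives $Z_N\geq e^{-\beta_NI(\mu_\star)-CN}$. Since $b_NN^{\alpha/d}\geq1$ for large $N$, \eqref{eq:split} also gives
\[
Z_N\,\E e^{b_NS}\leq e^{-\beta_NI(\mu_\star)+Cb_NN}\Bigl(\int e^{-\zeta}dx\Bigr)^N.
\]
Thus $\E e^{b_NS}\leq e^{C(1+b_N)N}$, and a second use of Jensen's inequality concludes.
\end{proof}

\subsection{Properties of the limit points.}

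\begin{lemma}[Local bounds]\label{le:local}
For every Borel set $K$,
\begin{equation}\label{eq:moments}
\E X_N(K)\leq C|K|,\qquad \E\sum_{x\in X_N\cap K}\ \sum_{x'\in X_N\setminus\{x\}}w(x-x')\leq C|K|.
\end{equation}
If $\ell\geq2$ and $|a|+\ell\leq N^{1/(2d)}$, then
\begin{equation}\label{eq:hole}
\PP\bigl(X_N\cap B(a,\ell)=\varnothing\bigr)\leq C\ell^{-\alpha}.
\end{equation}
The sequence $(X_N)_N$ is tight. Its limit points satisfy item \textup{(1)} of Theorem~\ref{th:main} and are almost surely admissible.
\end{lemma}

\begin{proof}
Given the particles, the probability over $\xi$ that a given one of them falls in $K$ is at most $|K|/(N|\Omega|)$. With Lemma~\ref{le:energy} this proves \eqref{eq:moments}. On the event in \eqref{eq:hole}, (H3) gives
\[
\bigl((Y_N-\rho_N)(B(a+N^{1/d}\xi,r))\bigr)^2\geq c\ell^{2d}\qquad\text{for }\ell/2\leq r\leq\ell.
\]
Integrate against $r^{-s-d-1}dr$ and take expectations. The probability of the event, multiplied by $c\ell^{\alpha}$, is then at most $\E D_N/(N|\Omega|)\leq C$.

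The first bound in \eqref{eq:moments} gives tightness and a finite limiting intensity. The second one shows that limit points are simple, because $w$ blows up at the origin. It also gives
\begin{equation}\label{eq:second}
\sup_{a\in\R^d}\E\bigl[X_N(B(a,1))^2\bigr]\leq C.
\end{equation}
A fixed translation changes the law of $X_N$ by $O(N^{-1/d})$ in total variation, so a limit point $X$ is stationary. By \eqref{eq:hole}, it is almost surely nonempty.

We now apply the multiparameter ergodic theorem \cite[Chapter 6]{Kre}. It shows that $r^{-d}X(B_r)$ has a finite limit almost surely. It also shows that the expression in \eqref{eq:thick} converges to $\theta|U|$, where $\theta$ is the conditional probability of $\{\dist(0,X)\leq1\}$ given the invariant $\sigma$-field. This holds first for boxes with a corner at the origin, and then, by inclusion and exclusion, for all boxes with rational corners simultaneously. Filling an open set with such boxes gives \eqref{eq:thick}. On the invariant event $\{\theta=0\}$, stationarity forces $X=\varnothing$. Hence $\theta>0$ almost surely.
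\end{proof}

\subsection{Integration by parts.}

The force on one particle depends on the whole system. To obtain a quantity that passes to the limit, we move several particles at once, in a way that does not feel polynomial fields.

Let $p_1,\ldots,p_{n-1}$ be a basis of the polynomials of degree less than $m$ on $\R^d$. For $\mathbf x=(x_1,\ldots,x_n)\in(\R^d)^n$, put
\[
\lambda_i(\mathbf x):=(-1)^i\det\bigl(p_l(x_j)\bigr)_{1\leq l\leq n-1,\ j\neq i}.
\]
Up to sign, $\sum_i\lambda_if(x_i)$ is the determinant with rows $(p_l(x_j))_j$ and $(f(x_j))_j$. So it vanishes when $f$ is a polynomial of degree less than $m$. Fix a coordinate direction of $\R^d$. Write $\partial$ for the derivative in this direction, and $\partial_i$ when it acts on $x_i$. For a configuration $\omega$ and a smooth function $\psi$, set
\begin{align*}
G(\mathbf x,\omega)&:=\sum_{i\neq j}\lambda_i(\mathbf x)\,\partial g(x_i-x_j)+\sum_{y\in\omega}\ \sum_i\lambda_i(\mathbf x)\,\partial g(x_i-y),\\
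\mathcal D\psi&:=\sum_i\lambda_i\,\partial_i\psi=\sum_i\partial_i(\lambda_i\psi).
\end{align*}
The last equality holds because $\lambda_i$ does not depend on $x_i$.

Let $A_1,\ldots,A_n$ be disjoint closed balls with union $A$, and let $O$ be the product of their interiors. Let $\mathcal A$ be the event that a configuration has exactly one point in each $A_i$. On $\mathcal A$, we denote these points by $\mathbf x$ and the rest of the configuration by $\omega$.

\begin{proposition}[Limiting identity]\label{pr:ibp}
Let $X$ be a limit point and $b=\lim b_N\in(0,\infty]$. For every $\psi\in C_c^\infty(O)$ and every bounded measurable $\Theta$, we have, under the law of $X$,
\begin{equation}\label{eq:ibp}
\E\Bigl[\IND_{\mathcal A}\,\Theta(\omega)\bigl(\psi(\mathbf x)G(\mathbf x,\omega)-b^{-1}\mathcal D\psi(\mathbf x)\bigr)\Bigr]=0.
\end{equation}
\end{proposition}

\begin{proof}
Suppose first that $\Theta$ is continuous and vanishes on the configurations that meet $A$. At finite $N$, condition on $\xi$, on the labels of the particles in $A_1,\ldots,A_n$, and on the other particles. The conditional density of $\mathbf x$ is proportional to $e^{-b_N\cH_N}$ and is smooth on $O$. An integration by parts gives
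\[
\E\Bigl[\IND_{\mathcal A}\,\Theta(\omega)\Bigl(\psi\sum_i\lambda_i\,\partial_i\cH_N-b_N^{-1}\mathcal D\psi\Bigr)\Bigr]=0.
\]
This also holds when $b_N=\infty$, since a minimizer is a critical point. Next,
\[
\sum_i\lambda_i\,\partial_i\cH_N=G(\mathbf x,\omega)+\sum_i\lambda_i\,\partial V_N(x_i+N^{1/d}\xi).
\]
Subtract from $\partial V_N$ its Taylor polynomial of degree $m-1$ at $N^{1/d}\xi$. By (H3), the last sum is $O(N^{(\alpha-m-1)/d})$ uniformly on $\supp\psi$, and this tends to $0$.

The same Taylor expansion gives
\[
\Bigl|\sum_i\lambda_i\,\partial g(x_i-y)\Bigr|\leq C(1+|y|)^{-d-1}\qquad(\mathbf x\in\supp\psi,\ y\notin A).
\]
Cut the sum over $\omega$ in $G$ continuously at radius $r$. By \eqref{eq:moments}, this changes the expectation by $O(1/r)$, uniformly in $N$ and also in the limit. The truncated random variable is a continuous function of the configuration, and it is bounded in $L^2$ by \eqref{eq:second}. Letting $N\to\infty$ and then $r\to\infty$ proves \eqref{eq:ibp} for such $\Theta$.

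Now take $\Theta(\omega)=\Theta_0(\omega)(1-\sum_{y\in\omega}\chi(y))_+$, where $\Theta_0$ is bounded and continuous and $\chi$ is continuous with compact support, and let $\chi\downarrow\IND_A$. Dominated convergence gives \eqref{eq:ibp} for $\Theta_0$. A finite signed measure is determined by its integrals against bounded continuous functions, so \eqref{eq:ibp} holds for all bounded measurable $\Theta$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{th:main}.}

Item (1) is contained in Lemma~\ref{le:local}. By Lemma~\ref{le:remez} below, no nonzero polynomial vanishes on an admissible configuration. Hence, almost surely, $X$ contains points $x_1,\ldots,x_{n-1}$ such that
\begin{equation}\label{eq:unisolvent}
\det\bigl(p_l(x_j)\bigr)_{1\leq l,j\leq n-1}\neq0.
\end{equation}

\emph{Items \textup{(2)} and \textup{(3)}.} Let $b=\infty$. Since $\psi$ and $\Theta$ are arbitrary in \eqref{eq:ibp}, we have $G=0$ almost surely on $\mathcal A\cap\{\mathbf x\in O\}$. Use all families of balls with rational centers and radii, and all $d$ coordinate directions. The polynomials $T(\cdot,y)$ in \eqref{eq:F} are annihilated by the weights $\lambda_i$, so we obtain that almost surely
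\[
\sum_{i=1}^n\lambda_i(\mathbf x)F_X(x_i)=0\qquad\text{for all distinct }x_1,\ldots,x_n\in X.
\]
Choose the first $n-1$ points as in \eqref{eq:unisolvent}, and let $P$ be the polynomial field of degree less than $m$ that interpolates $F_X$ at these points. The identity above becomes $\lambda_n(\mathbf x)(F_X-P)(x_n)=0$, with $\lambda_n(\mathbf x)\neq0$. So $F_X=P$ on $X$, and $X$ is almost surely an equilibrium.

Let $\Gamma$ be a cone, and let $X'$ be a conditionally independent copy of $X$ given $X\setminus\Gamma$. Both are almost surely equilibria, and they coincide outside $\Gamma$. By Theorem~\ref{th:uc}(1), $X=X'$ almost surely. The conditional law of $X$ is therefore a Dirac mass, which proves item (2).

For a fixed configuration, the unit vectors orthogonal to the difference of two of its points form a null set. By Fubini's theorem, for almost every $e$, almost surely no hyperplane orthogonal to $e$ contains two points of $X$. Fix such an $e$ and let $X'$ be a conditionally independent copy of $X$ given $X\cap\{x\cdot e<a\}$. Every hyperplane orthogonal to $e$ contains at most two points of $X\triangle X'$. By Theorem~\ref{th:uc}(2) it contains none, which proves item (3).

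\emph{Item \textup{(4)}.} Let $b<\infty$. By \eqref{eq:unisolvent}, we can choose the balls $A_i$ so that the event
\[
\mathcal A':=\mathcal A\cap\{\mathbf x\in O,\ \lambda_n(\mathbf x)\neq0\}
\]
has positive probability. Suppose that the complement of a ball containing $A$ determines $X$. Then, on $\mathcal A$, $\mathbf x$ is a measurable function of $\omega$. So \eqref{eq:ibp} gives $b\,\psi(\mathbf x)G(\mathbf x,\omega)=\mathcal D\psi(\mathbf x)$ almost surely on $\mathcal A$. This holds simultaneously for a countable family of functions $\psi$ that is dense in the $C^1$ norm, and hence for all $\psi\in C_c^\infty(O)$. On $\mathcal A'$ we can choose $\psi$ with $\psi(\mathbf x)=0$ and $\mathcal D\psi(\mathbf x)\neq0$. This is a contradiction.\qed

\section{Tools from function theory.}\label{s:tools}

We write $\mathbb D_L:=\{z\in\C^d:\max_j|z_j|\leq L\}$ and $\delta_d:=1/(4\sqrt d)$.

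\subsection{Complex extension of the kernel.}

Let $x\in\R^d\setminus\{0\}$ and $z\in\C^d$ with $|z-x|\leq|x|/4$. Then $|z\cdot z-|x|^2|\leq\frac9{16}|x|^2$, where $z\cdot z=\sum_jz_j^2$. So $g(z):=(z\cdot z)^{-s/2}$ is holomorphic there, and
\begin{equation}\label{eq:gC}
|\nabla g(z)|\leq C|x|^{-s-1}.
\end{equation}
Let $f$ be holomorphic and bounded by $M$ on $z_0+\mathbb D_\rho$, and let $p$ be its Taylor polynomial of degree $n$ at $z_0$. Cauchy's estimates on the complex lines through $z_0$ give
\begin{equation}\label{eq:taylor}
|f-p|\leq2M(L/\rho)^{n+1}\qquad\text{on }z_0+\mathbb D_L,\quad L\leq\rho/2.
\end{equation}

\subsection{A discrete Remez inequality.}

We use three classical facts about a real polynomial $p$ of degree at most $n$, where $n\geq1$.
\begin{itemize}
\item The zero set of $p$ in $\R^j$ has at most $(2n)^j$ connected components (Milnor \cite{Mil}).
\item If $Q\subset\R^d$ is a convex body and $E\subset Q$ has positive volume, then $\sup_Q|p|\leq(4d|Q|/|E|)^n\sup_E|p|$ (Brudnyi and Ganzburg \cite{BG}).
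\item We have $\sup_{\mathbb D_L}|p|\leq(1+\sqrt2)^{nd}\sup_{[-L,L]^d}|p|$. This is Bernstein's ellipse inequality, applied in each variable.
\end{itemize}
The next lemma is a special case of Yomdin's Remez inequality for discrete sets \cite{Yom}. We include the proof because it matters that the constants do not depend on $\varepsilon$.

\begin{lemma}[Remez inequality on a configuration]\label{le:remez}
Let $X$ be admissible. There are $c_0>0$ and $A>1$ with the following property. Let $a\in\R^d$ and $\varepsilon>0$, let $t$ be large enough depending on $X$, $a$ and $\varepsilon$, and put $L:=\lfloor\varepsilon t\rfloor$ and $Q:=ta+[-L,L]^d$. Then every real polynomial $p$ of degree at most $n$, with $1\leq n\leq c_0L$, satisfies
\[
\sup_{ta+\mathbb D_L}|p|\leq A^n\max_{X\cap Q}|p|.
\]
\end{lemma}

\begin{proof}
Cut $Q$ into $(2L)^d$ closed unit cubes. Apply \eqref{eq:thick} to $U=a+(-\varepsilon/2,\varepsilon/2)^d$. For large $t$, the $1$-neighborhood of $X\cap Q$ has volume at least $\theta(\varepsilon t)^d/2$. The $1$-neighborhood of a unit cube has volume at most $3^d$. So $X$ meets at least $\theta'(2L)^d$ of the cubes, where $\theta':=\theta/(2\cdot6^d)$.

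Let $\tau>\max_{X\cap Q}|p|$ be different from the values of $|p|$ at the vertices of the grid, and let $Z:=\{p^2=\tau^2\}$. For each cube that meets $Z$, choose a face of minimal dimension $j$ that meets $Z$. Then $j\geq1$, and $Z$ avoids the relative boundary of this face. So the face contains a whole connected component of the intersection of $Z$ with its affine hull. There are at most $CL^{d-j}$ such affine hulls of dimension $j$. Each carries at most $(4n)^j$ components, and each component serves at most $2^d$ cubes. When $n\leq L$, the number of cubes that meet $Z$ is therefore at most
\[
C\sum_{j=1}^dn^jL^{d-j}\leq CnL^{d-1}.
\]
For $c_0$ small, depending only on $\theta$ and $d$, this is less than $\theta'(2L)^d/2$. A cube that meets $X$ but not $Z$ lies in $\{|p|<\tau\}$, by connectedness. These cubes fill a fraction at least $\theta'/2$ of $Q$. The two inequalities recalled above give $\sup_{ta+\mathbb D_L}|p|\leq A^n\tau$ with $A:=8d(1+\sqrt2)^d/\theta'$. It remains to let $\tau$ decrease to $\max_{X\cap Q}|p|$.
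\end{proof}

\subsection{Exponential decay along a ray.}

The following statements are classical consequences of the Phragm\'en--Lindel\"of principle; see \cite{Boas}. Recall that, in a sector of opening less than $\pi$, a holomorphic function of exponential type that is bounded on the boundary is bounded. Holomorphic functions on a closed sector are understood to be continuous up to the boundary.

\begin{lemma}[Decay along a ray]\label{le:pl}
Let $c>0$.
\begin{itemize}
\item[\textup{(1)}] Let $f$ be bounded and holomorphic on $\{|\arg t|\leq\pi/2+\delta\}$, where $0<\delta<\pi/2$. If $f(t)=O(e^{-ct})$ as $t\to+\infty$, then $f=0$.
\item[\textup{(2)}] Let $f$ be holomorphic on $\{\operatorname{Re}t\geq1\}$, with $|f(t)|\leq M|t|^a$. If $f(t)=O(e^{-ct})$ as $t\to+\infty$, then $|f(t)|\leq Mt^ae^{-c(t-1)}$ for all real $t\geq1$.
\item[\textup{(3)}] Let $h$ be continuous on $[0,\infty)$, with polynomial growth. If $\int_0^\infty e^{-\lambda t}h(\lambda)\,d\lambda=O(e^{-ct})$ as $t\to+\infty$, then $h=0$ on $[0,c]$.
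\end{itemize}
\end{lemma}

\begin{proof}
(1) The function $f(t)\exp(ce^{-i\delta}t)$ is bounded on both sides of the sector $0\leq\arg t\leq\pi/2+\delta$, hence inside it. So $|f(iy)|\leq Ce^{-cy\sin\delta}$ for $y>0$, and $\int\log|f(iy)|(1+y^2)^{-1}dy=-\infty$. A bounded holomorphic function on the right half-plane with this property is zero.

(2) The function $t^{-a}e^{c(t-1)}f(t)$ is bounded on $[1,\infty)$, and it is bounded by $M$ on the line $\operatorname{Re}t=1$. So it is bounded in the two quadrants. A bounded holomorphic function on a half-plane obeys the maximum principle, so it is bounded by $M$.

(3) The entire function $t\mapsto\int_0^ce^{(c-\lambda)t}h(\lambda)\,d\lambda$ has exponential type. It is bounded on the closed left half-plane, and by assumption on the positive axis. So it is bounded, hence constant. It tends to $0$ as $t\to-\infty$. Thus it vanishes, and $h=0$ on $[0,c]$.
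\end{proof}

\section{Proof of the properties of equilibria.}\label{s:uc}

Both remaining theorems are proved by studying the field created by the difference of two configurations. This field vanishes, or is small, at every particle that they share.

\subsection{Decay of the difference field.}

Write points of $\R^d$ as $x=(x_1,y)$ with $y\in\R^{d-1}$, and let $e_1$ be the first basis vector. For two configurations $X$ and $X'$, let $\nu:=X-X'$. Thus $\nu(x)=\pm1$ on $X\triangle X'$.

\begin{proposition}[Exponential decay]\label{pr:decay}
Let $X$ and $X'$ be equilibria that coincide on $\{x_1<0\}$. There is $c_1>0$ such that, for every $y_0\in\R^{d-1}$ and every multi-index $\gamma$ with $|\gamma|\geq m+1$,
\[
\sum_x\nu(x)\,(\partial^\gamma g)\bigl((-t,y_0)-x\bigr)=O(e^{-c_1t})\qquad\text{as }t\to+\infty.
\]
The rate $c_1$ does not depend on $y_0$ or $\gamma$.
\end{proposition}

\begin{proof}
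Let $P$ be the difference of the polynomial fields attached to $X$ and $X'$, and set
\[
\mathcal E(z):=\sum_x\nu(x)\bigl(\nabla g(z-x)-T(z,x)\bigr)-P(z).
\]
By \eqref{eq:F}, $\mathcal E$ vanishes at every point of $X$ in $\{x_1<0\}$.

Let $t\geq1$. The support of $\nu$ is at distance at least $t$ from $-te_1$. By \eqref{eq:gC}, each term is holomorphic on $-te_1+\mathbb D_{\delta_dt}$. There are $O(t^d)$ terms with $|x|\leq10t$, and each is $O(t^m)$ on this polydisc. For $|x|>10t$, \eqref{eq:gC} and Cauchy's estimates bound the term by $Ct^m|x|^{-d-1}$. So $\mathcal E$ is holomorphic on the polydisc, and each of its components $f$ is bounded there by $M:=Ct^{d+m}$.

Take $c_0$ and $A$ from Lemma~\ref{le:remez}, and set
\[
\varepsilon:=\delta_d/(2A),\qquad L:=\lfloor\varepsilon t\rfloor,\qquad n:=\lfloor c_0L\rfloor.
\]
Let $p$ be the Taylor polynomial of degree $n$ of $f$ at $-te_1$. It is real. By \eqref{eq:taylor}, $|f-p|\leq2M(2A)^{-n}$ on $-te_1+\mathbb D_L$. In particular $|p|\leq2M(2A)^{-n}$ at the points of $X$ in the cube $-te_1+[-L,L]^d$, since $f$ vanishes there. For large $t$, Lemma~\ref{le:remez} gives $|p|\leq2M2^{-n}$ on $-te_1+\mathbb D_L$, and hence
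\[
|f|\leq4M2^{-n}\leq e^{-c_1t}\qquad\text{on }-te_1+\mathbb D_L,
\]
with $c_1:=c_0\varepsilon/2$. For large $t$, this polydisc contains $(-t,y_0)+\mathbb D_1$, so Cauchy's estimates bound all derivatives of $f$ at $(-t,y_0)$ by $O(e^{-c_1t})$. Derivatives of order at least $m$ annihilate $T$ and $P$, and the claim follows.
\end{proof}

\subsection{Cones: Theorem~\ref{th:uc}(1).}

After an isometry, we may assume that $\nu$ is supported in $\{x_1\geq\kappa|x|\}$. Suppose that $\nu\neq0$. The coordinate $x_1$ attains its minimum over $\supp\nu$, at some point $x^*=(a,y^*)$. For $t>-a$, set
\[
f(t):=\sum_{x=(x_1,y)}\nu(x)\,\frac{d^{m+1}}{dt^{m+1}}\bigl((t+x_1)^2+|y-y^*|^2\bigr)^{-s/2}.
\]
This function is real analytic on $(-a,\infty)$, and $f(t)=O(e^{-c_1t})$ by Proposition~\ref{pr:decay}. As $t\downarrow-a$, the term $x=x^*$ blows up. The sum of the other terms stays bounded, because $(t+x_1)^2+|y-y^*|^2\geq|x-x^*|^2$. So $f$ is not identically zero.

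Let $t_0:=1+|y^*|$ and $w_\pm:=t_0+x_1\pm i|y-y^*|$. On $\supp\nu$ we have $|y-y^*|\leq(t_0+x_1)/\kappa$. Therefore
\[
|\arg w_\pm|\leq\arctan(1/\kappa)=:\pi/2-2\delta,\qquad|w_\pm|\geq\kappa(1+|x|).
\]
Let $\tau$ lie in the sector $\{|\arg\tau|\leq\pi/2+\delta\}$. The angle between $\tau$ and $w_\pm$ is at most $\pi-\delta$. So $\tau+w_\pm$ lies in the same sector, and $|\tau+w_\pm|\geq|w_\pm|\sin\delta$. With principal branches,
\[
f(t_0+\tau)=\sum_x\nu(x)\,\frac{d^{m+1}}{d\tau^{m+1}}\Bigl[(\tau+w_+)^{-s/2}(\tau+w_-)^{-s/2}\Bigr].
\]
The general term is $O((1+|x|)^{-d-1})$, uniformly on the sector. Thus $f(t_0+\cdot)$ extends to a bounded holomorphic function on the sector. By Lemma~\ref{le:pl}(1), it vanishes. By analyticity $f=0$ on $(-a,\infty)$, which is a contradiction.\qed

\subsection{Half-spaces: Theorem~\ref{th:uc}(2).}

We may assume that $\nu$ is supported in $\{x_1\geq0\}$. Away from the origin,
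\[
\Delta^jg(x)=\Bigl(\prod_{i=0}^{j-1}(s+2i)(2i+2-\alpha)\Bigr)|x|^{-s-2j}.
\]
The product is nonzero because $\alpha$ is not an even integer. Fix $j$ so large that $2j\geq m+1$ and $q:=j-\alpha/2>d+1$, and put $\sigma:=s/2+j=q+d/2$. By Proposition~\ref{pr:decay},
\[
v(t,y_0):=\sum_{x=(x_1,y)}\nu(x)\bigl((t+x_1)^2+|y-y_0|^2\bigr)^{-\sigma}
\]
is $O(e^{-c_1t})$ for each $y_0$.

\emph{Step 1: a bound that is uniform in $y_0$.} Let $\operatorname{Re}t\geq1$. The two factors $t+x_1\pm i|y-y_0|$ have real part at least $1+x_1$ and modulus at least $|y|-|y_0|-|t|$. So their moduli are at least $c(1+|x|)/(|t|(1+|y_0|))$. Since $2\sigma>d$, the function $v(\cdot,y_0)$ is holomorphic on this half-plane and bounded by $C(1+|y_0|)^{2\sigma}|t|^{2\sigma}$. Lemma~\ref{le:pl}(2) gives, with $c_2:=c_1/2$,
\begin{equation}\label{eq:uniform}
|v(t,y_0)|\leq C(1+|y_0|)^{2\sigma}e^{-c_2t}\qquad(t\geq1,\ y_0\in\R^{d-1}).
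\end{equation}

\emph{Step 2: a Laplace transform.} For $\tau>0$ and $y\in\R^{d-1}$,
\begin{equation}\label{eq:lightcone}
(\tau^2+|y|^2)^{-\sigma}=C_\sigma\int_0^\infty\!\!\int_{\R^{d-1}}e^{-\lambda\tau+ik\cdot y}\,(\lambda^2-|k|^2)_+^{q}\,dk\,d\lambda,
\end{equation}
with $C_\sigma>0$. To see this, replace $iy$ by a real vector $\eta$ with $|\eta|<\tau$. The integral is then Lorentz invariant and homogeneous of degree $-2\sigma$ in $(\tau,\eta)$, so it is a multiple of $(\tau^2-|\eta|^2)^{-\sigma}$. Analytic continuation in $\eta$ gives \eqref{eq:lightcone}.

Let $\mathcal K:=\{k\in\R^{d-1}:c_2/4<|k|<c_2/2\}$. For $\chi\in C_c^\infty(\mathcal K)$, put
\[
\varphi(y):=\int\chi(k)e^{ik\cdot y}dk,\qquad\varphi_\lambda(y):=\int(\lambda^2-|k|^2)_+^q\,\chi(k)e^{ik\cdot y}dk.
\]
Then $\varphi_\lambda=0$ for $\lambda\leq c_2/4$. Since $q>d+1$, we may integrate by parts $d+1$ times, which gives $|\varphi_\lambda(y)|\leq C(1+\lambda)^{2q}(1+|y|)^{-d-1}$. So the series
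\[
h(\lambda):=\sum_x\nu(x)e^{-\lambda x_1}\varphi_\lambda(y)
\]
is dominated by $C(1+\lambda)^{2q}\sum_x|\nu(x)|(1+|x|)^{-d-1}$. It defines a continuous function of polynomial growth. By \eqref{eq:lightcone} and Fubini's theorem,
\[
\int v(t,y_0)\varphi(y_0)\,dy_0=(2\pi)^{d-1}C_\sigma\int_0^\infty e^{-\lambda t}h(\lambda)\,d\lambda.
\]
The left side is $O(e^{-c_2t})$ by \eqref{eq:uniform}. Lemma~\ref{le:pl}(3) shows that $h=0$ on $[0,c_2]$.

\emph{Step 3: separation of the layers.} Fix $\lambda\in(c_2/2,c_2)$. The function $(\lambda^2-|k|^2)^q$ is smooth and positive on $\mathcal K$, so it can be absorbed into $\chi$. Hence, for every $\varphi$ as above,
\[
\sum_x\nu(x)\varphi(y)e^{-\lambda x_1}=0\qquad(c_2/2<\lambda<c_2).
\]
This is the Laplace transform of the signed measure $\sum_x\nu(x)\varphi(y)\delta_{x_1}$ on $[0,\infty)$, and it converges absolutely for every $\lambda>0$. So this measure is zero. In particular its atom at any $a\geq0$ vanishes:
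\[
\sum_{x:\,x_1=a}\nu(x)\varphi(y)=0.
\]
Suppose that the hyperplane $\{x_1=a\}$ contains finitely many points of $\supp\nu$. Since $\chi$ is arbitrary, the finite sum $\sum_{x_1=a}\nu(x)e^{ik\cdot y}$ vanishes on $\mathcal K$, and hence for all $k$. So $\nu=0$ on this hyperplane.\qed

\subsection{Correlation length in the Coulomb case: Theorem~\ref{th:length}.}

Throughout, $\Lambda$ is large enough. Put
\[
n:=\Bigl\lfloor\frac{\log\Lambda}{(\log\log\Lambda)^{3/2}}\Bigr\rfloor,\qquad\ell:=n^{2d+1},\qquad r:=n^{2d+5}.
\]
Then $R\leq n$, $n\log n=o(\log\Lambda)$, and $4r\leq N^{1/(2d)}$.

\emph{Step 1: the forces are small.} Let $F_i:=\nabla_{y_i}\cH_N$. Let $\chi$ be a smooth cutoff, equal to $1$ near $\overline\Omega$ and compactly supported in the region where $V$ is smooth. Write $\chi_i:=\chi(x_i)$. The kernel $g$ is harmonic away from the origin, so $\Delta_{y_i}\cH_N=\Delta V(x_i)$ away from collisions. At collisions, the density $e^{-b_N\cH_N}$ vanishes to infinite order. An integration by parts therefore gives
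\[
b_N\E\bigl[\chi_i^2|F_i|^2\bigr]=\E\bigl[\chi_i^2\Delta V(x_i)+2\chi_i\nabla_{y_i}\chi_i\cdot F_i\bigr]\leq C+\frac{b_N}2\E\bigl[\chi_i^2|F_i|^2\bigr].
\]
So $\E[\chi_i^2|F_i|^2]\leq C/b_N$. Averaging over $\xi$, the sum of $|F_i|^2$ over the particles of $X_N$ in $B_{3r}$ has expectation at most $Cr^d/\Lambda$. The same holds for $X_N'$, because $(\xi,X_N')$ and $(\xi,X_N)$ have the same law.

Consider the following three events.
\begin{itemize}
\item[(a)] $X_N(B_R)\leq n$.
\item[(b)] Every ball of radius $\ell$ with center in $B_{2r}$ contains a point of $X_N$.
\item[(c)] In both $X_N$ and $X_N'$, every particle in $B_{3r}$ satisfies $|F_i|\leq\Lambda^{-1/4}$.
\end{itemize}
By \eqref{eq:moments}, (a) fails with probability at most $CR^d/n\leq C(\log\log\Lambda)^{-1/2}$. For (b), apply \eqref{eq:hole} to the balls of radius $\ell/2$ centered on a grid of mesh $\ell/\sqrt d$. The failure probability is at most $C(r/\ell)^d\ell^{-2}=Cn^{-2}$. By Markov's inequality, (c) fails with probability at most $Cr^d\Lambda^{-1/2}$. From now on we assume (a), (b) and (c).

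Let $\nu:=X_N-X_N'$ and $h:=g*\nu$. The two configurations have $N$ points and agree outside $B_R$. So they have the same number $n_0\leq n$ of points in $B_R$, and we may assume $n_0\geq1$. The forces on a common particle $x$ in the two configurations differ by $\nabla h(x)$. Thus (c) gives
\begin{equation}\label{eq:smallfield}
|\nabla h(x)|\leq2\Lambda^{-1/4}\qquad(x\in X_N,\ R\leq|x|<3r).
\end{equation}

\emph{Step 2: the field is small on a sphere.} Let $J:=14(2d+5)+16$ and $K:=Jn$. Fix $z\in\R^d$ with $|z|=r$, and put $L:=r/n$ and $Q:=z+[-L,L]^d$. By \eqref{eq:gC}, each component $f$ of $\nabla h$ is holomorphic and bounded by $Cn$ on $z+\mathbb D_{\delta_dr/2}$. By \eqref{eq:taylor}, its Taylor polynomial $p$ of degree $K$ at $z$ satisfies $|f-p|\leq n^{-K/2}$ on $Q$.

By (b), every point of $Q$ is within distance $C\ell$ of $X_N\cap Q$. Markov's polynomial inequality, applied in each variable, gives $\sup_Q|\nabla p|\leq\sqrt d\,K^2L^{-1}\sup_Q|p|$. Since $K^2\ell/L=J^2/n$ is small, we obtain $\sup_Q|p|\leq2\max_{X_N\cap Q}|p|$. We now use \eqref{eq:smallfield} and the bound $\Lambda^{-1/4}\leq n^{-K/2}$, which follows from $n\log n=o(\log\Lambda)$. This gives
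\begin{equation}\label{eq:sphere}
\sup_{|z|=r}|\nabla h(z)|\leq Cn^{-Jn/2}.
\end{equation}

\emph{Step 3: the harmonic moments are small.} Let $e$ and $e'$ be orthonormal vectors and put $\eta:=e+ie'$. The polynomials $P_k(x):=(\eta\cdot x)^k$ are harmonic, and $|\eta\cdot x|\leq|x|$. By Green's formula, $M_k:=\int P_k\,d\nu$ is a constant multiple of
\[
\int_{\partial B_r}\bigl(h\,\partial_rP_k-P_k\,\partial_rh\bigr).
\]
Subtracting a constant from $h$ does not change this integral. So \eqref{eq:sphere} and the choice of $J$ give
\[
|M_k|\leq Ck\,r^{k+d-1}n^{-Jn/2}\leq n^{-7n}\qquad(1\leq k\leq6n).
\]
For every $k$ we also have the trivial bound $|M_k|\leq2n\cdot n^k$.

\emph{Step 4: the points are close.} Consider the monic polynomials of degree $n_0$
\[
\pi(\zeta):=\prod_{x\in X_N\cap B_R}(\zeta-\eta\cdot x),\qquad\widetilde\pi(\zeta):=\prod_{x'\in X_N'\cap B_R}(\zeta-\eta\cdot x').
\]
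On the circle $|\zeta|=n^2$,
\[
\Bigl|\log\frac{\pi(\zeta)}{\widetilde\pi(\zeta)}\Bigr|=\Bigl|\sum_{k\geq1}\frac{M_k}{k\zeta^k}\Bigr|\leq5n^{-6n}.
\]
So $|\pi-\widetilde\pi|\leq10n^{-6n}(2n^2)^{n_0}$ on this circle, and inside it by the maximum principle. Let $x\in X_N\cap B_R$. Evaluate at $\zeta=\eta\cdot x$, where $\pi$ vanishes, and take $n_0$-th roots. Since $n_0\leq n$,
\begin{equation}\label{eq:proj}
\min_{x'\in X_N'\cap B_R}|\eta\cdot(x-x')|\leq2n^2(10n^{-6n})^{1/n}\leq4n^{-4}.
\end{equation}
This holds for every choice of $e$ and $e'$. If $e$ is uniform on the sphere and $v\neq0$, then $|e\cdot v|<t|v|$ has probability at most $Ct$. By a union bound, we can choose $e$ so that $|e\cdot(x-x')|\geq c|x-x'|/n$ for all $n_0$ points $x'$. Then \eqref{eq:proj} gives
\[
\dist(x,X_N'\cap B_R)\leq Cn^{-3}\leq\frac1{\log\Lambda}.
\]
Exchanging the roles of $\pi$ and $\widetilde\pi$ gives the same bound for the points of $X_N'\cap B_R$.\qed

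\end{document}
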